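# A Jacobian Proof of Xu's Finiteness Theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Plane rational curves of degree $k$ depend on $3k-1$ parameters, and meeting a smooth cubic at a single unassigned point imposes $3k-1$ conditions. As with rational curves on a K3 surface or a general quintic threefold, one has to know that the number of solutions is finite before trying to compute it. In 1995 G. Xu proved a finiteness theorem which applies on every surface.

**Theorem 1** ([X1], Theorem 1). *Let $S$ be a smooth projective surface, $C\subset S$ a smooth curve of genus $g(C)>0$, and $A$ a line bundle on $S$ with $A\cdot C>0$. Consider the reduced and irreducible curves $D\in |A|$ for which the set $D\cap C$ is a single point, allowed to depend on $D$, and whose geometric genus satisfies*
$$g(D)<\tfrac12 (K_S+C)\cdot A+1 .$$
*These curves are finite in number.*

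Taking $C$ to be a plane cubic gives the following.

**Corollary** ([X1]). *In each degree, only finitely many plane rational curves meet a given smooth cubic at a single point.*

The purpose of this paper is to give a short proof of Theorem 1, with no restriction on the singularities of $D$ or on its number of branches at the point of contact.

Xu's proof passes to an equisingular family and differentiates its equation. It controls the derivative at every infinitely near singular point by a lemma from [X2], bounds an intersection number by induction on blow-ups at the point of contact, and ends with the genus formula. A second proof can be extracted from the deformation theory of Caporaso and Harris ([CH], Lemmas 2.3 and 2.6; see also [D]). There one shows that the Kodaira–Spencer class is nonzero in the normal sheaf modulo torsion, and marks the branches over $C$ by sections. The order of vanishing on each branch is then computed from its multiplicity and its order of contact.

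The argument closest to ours is Takahashi's ([T], Proposition 1.1). It treats rational curves when $|K_S+C|\neq\emptyset$, by pulling back a global logarithmic form to a covering family and applying the residue theorem on $\mathbf P^1$. Logarithmic methods are also standard for rational curves with one place at infinity (cf. [KM] §5, [CZ] §3). For a covering family of arbitrary genus, Iitaka's logarithmic ramification formula ([I], ch. 11) gives
$$2g(D)-2+r\ \ge\ (K_S+C)\cdot A,$$
where $r$ is the number of branches of the general member $D$ over $C$. Because of the term $r$, this falls short of Theorem 1.

Our method is to show that the Jacobian determinant of the covering family is divisible by the equation of $C$. This is the one-line identity (1) below, and the theorem follows by taking degrees on a fibre. We never examine a singular point or a branch of $D$, and we need no equisingularity, deformation theory, induction or residue theorem.

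The idea of pulling back 2-forms comes from the works just cited, and the reduction to a fixed point of contact is Xu's. Lemma 2 is the usual normalization of a family, as in [CH]. Lemma 1 expresses the familiar fact that a logarithmic form with zero residue has no pole. Our contribution is to prove it directly by (1) and to observe that it replaces all the local analysis in the earlier proofs.

All varieties are defined over $\mathbb C$, and $C$ is irreducible. Line bundles are written additively, and $D_t$ denotes the divisor corresponding to a point $t\in|A|$.

## 1. Ramification and normalization lemmas

This section contains the two lemmas used in section 2. The first is the only local computation in the paper.

**Lemma 1.** *Let $C$ be a smooth curve on a smooth surface $S$, and let $P\in C$. Let $f:X\to S$ be a dominant morphism from a smooth irreducible surface, not necessarily complete, such that $f(X)\cap C\subset\{P\}$. Then $K_X-f^*(K_S+C)$ is linearly equivalent to a divisor $E\ge 0$.*

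*Proof.* The Jacobian determinant $J$ of $f$ is a section of $K_X-f^*K_S$. It is nonzero, since $f$ is dominant and the characteristic is $0$. We show that $E=\operatorname{div}(J)-f^*C$ is effective. This needs checking only at points $q\in X$ with $f(q)=P$.

Choose local parameters $x,y$ at $P$ with $C=\{y=0\}$, and use the same letters for their pull-backs to the factorial ring $\mathcal O_{X,q}$. Write $y=u_1\cdots u_m$ as a product of primes, repetitions allowed. Near $q$, the curve $\{u_i=0\}$ is mapped into $C$, hence to $P$. So $x$ vanishes on it, and $x=u_iv_i$ with $v_i\in\mathcal O_{X,q}$. Then $dx\wedge du_i=u_i\,dv_i\wedge du_i$, and therefore
$$dx\wedge dy\;=\;\sum_{i=1}^m \frac{y}{u_i}\,dx\wedge du_i\;=\;y\sum_{i=1}^m dv_i\wedge du_i. \tag{1}$$
The left side is the local expression of $J$, so $y$ divides $J$. *q.e.d.*

The second lemma produces a covering family from an infinite set of curves.

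**Lemma 2.** *Let $A$ be a line bundle on a smooth projective surface $S$, let $V\subset|A|$ be Zariski locally closed, and let $\Sigma\subset V$ be an infinite set of reduced and irreducible curves. Then there exist a smooth irreducible surface $X$, a smooth projective morphism $p:X\to B$ onto a smooth curve, and a dominant morphism $f:X\to S$, such that*

(a) *$f(X)\subset\bigcup_{t\in V}D_t$;*

(b) *some fibre $F$ of $p$ is irreducible and is mapped by $f$ birationally onto a member of $\Sigma$.*

*Proof.* The Zariski closure of $\Sigma$ in $V$ has an irreducible component $T$ of dimension $n\geq 1$. The set $\Sigma\cap T$ is dense in $T$, and remains so when $T$ is replaced by a nonempty open subset. Give
$$Y=\{(s,t)\in S\times T \mid s\in D_t\}$$
its reduced structure. It has pure dimension $n+1$. Let $\nu:\tilde Y\to Y$ be its normalization, and put $Z=\nu^{-1}(\operatorname{Sing}Y)$. Then
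$$\dim \operatorname{Sing}\tilde Y\le n-1,\qquad \dim Z\le n .$$
After shrinking $T$, we may therefore assume that $T$ and $\tilde Y$ are smooth and that $Z\to T$ has finite fibres. By generic smoothness ([H], III.10.7), we may also assume that the projective morphism $\tilde Y\to T$ is smooth. Its relative dimension is $1$.

Fix $t_0\in\Sigma\cap T$, and let $F$ be the fibre of $\tilde Y$ over $t_0$. The map $F\to D_{t_0}$ is surjective, and it is injective off the finite set $F\cap Z$. As $D_{t_0}$ is reduced and irreducible, $F$ is irreducible and the map is birational.

Let $B$ be the normalization of an irreducible curve in $T$ through $t_0$. Put $X=\tilde Y\times_TB$, with its natural maps $p:X\to B$ and $f:X\to S$. Then $p$ is smooth and projective, $X$ is a smooth surface, and (a) and (b) hold. Since $p$ is open and closed, every connected component of $X$ maps onto $B$. The fibre $F$ is connected, so $X$ is irreducible. Finally, $f(X)$ contains the supports of infinitely many members of $|A|$. A fixed curve supports only finitely many effective divisors of a given degree, so $f$ is dominant. *q.e.d.*

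## 2. Proof of Theorem 1

Put $d=A\cdot C>0$. The genus of $C$ enters only through the following classical fact.

**Lemma 3.** *If $g(C)>0$, then only finitely many points $P\in C$ satisfy $dP\sim A|_C$.*

*Proof.* Suppose that $P_0$ is such a point. The map $P\mapsto [P-P_0]$ from $C$ to $\operatorname{Pic}^0(C)$ is injective because $g(C)>0$. It sends the points in question into the $d$-torsion subgroup, which has $d^{2g(C)}$ elements. *q.e.d.*

*Proof of Theorem 1.* Assume that there are infinitely many curves $D$ as in the statement. Each cuts out on $C$ a divisor of the form $dP$. By Lemma 3, an infinite set $\Sigma$ of them share the same point $P$. Let
$$V=\{D\in|A| \;:\; C\not\subset D,\ \ D|_C=dP\}.$$
This set is locally closed. Indeed, it is obtained from the linear system of sections whose restriction to $C$ vanishes to order at least $d$ at $P$, by removing the linear system of sections which vanish on $C$.

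Apply Lemma 2 to $\Sigma\subset V$. We obtain $f:X\to S$ and a fibre $F$ of $p:X\to B$ which maps birationally onto some $D\in\Sigma$.

**Lemma 4.** *In this situation,*
$$2g(F)-2\ \geq\ (K_S+C)\cdot A .$$

Since $g(F)=g(D)$, Lemma 4 contradicts the bound imposed on $g(D)$, and the theorem follows. *q.e.d.*

It remains to prove the inequality.

*Proof of Lemma 4.* By (a) we have $f(X)\cap C\subset\{P\}$, so Lemma 1 gives
$$K_X\sim f^*(K_S+C)+E,\qquad E\ge0. \tag{2}$$
As $F$ is a fibre of $p$, the bundle $\mathcal O_X(F)|_F$ is trivial. Hence $K_X|_F=K_F$ by adjunction. For the same reason, if $E=aF+E'$ with $E'\ge 0$ not containing $F$, then $E\cdot F=E'\cdot F\ge0$. Taking degrees in (2) on the projective curve $F$, we find
$$2g(F)-2=(K_S+C)\cdot D+E\cdot F\ \ge\ (K_S+C)\cdot A. \qquad \textit{q.e.d.}$$

**Remark 1.** The proof of Lemma 1 is local, so it works whenever $f(X)\cap C$ is finite. The argument above therefore applies to a smooth curve $C$ of any genus, with $dP$ replaced by any fixed effective divisor $\Delta$ on $C$. It shows that only finitely many reduced and irreducible $D\in|A|$ satisfy $D|_C=\Delta$ and $2g(D)-2<(K_S+C)\cdot A$. Leaving out $C$ altogether gives Remark 1 of [X1].

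## 3. Plane curves

In this section $S=\mathbf P^2$. We deduce the corollary, and then check that neither genus hypothesis in Theorem 1 can be relaxed.

*Proof of the Corollary.* If $C$ is a smooth cubic and $A=\mathcal O(k)$ with $k\ge1$, then $g(C)=1$, $A\cdot C=3k>0$ and $K_S+C\sim0$. The bound in Theorem 1 becomes $g(D)<1$, which every rational curve satisfies. *q.e.d.*

The existence of such a curve in every degree is a separate result, for which we refer to [X1], Proposition 2.

Let $C=\{G=0\}$ be a smooth cubic, and let $\{\ell=0\}$ be the tangent line at a flex $P$. For general $t$, the curve $\{G+t\ell^3=0\}$ is a smooth cubic meeting $C$ only at $P$. Its genus is $1=\frac12(K_S+C)\cdot A+1$, so the inequality in Theorem 1 has to be strict.

Finally, let $C$ be a smooth conic and $A=\mathcal O(1)$. Each of the infinitely many tangent lines meets $C$ at one point and has genus $0<\frac12=\frac12(K_S+C)\cdot A+1$. So the hypothesis $g(C)>0$ cannot be omitted.
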